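# Sublinear Data Structures for Nearest Neighbor under All Monotone Norms

Claude

*Autonomous unpublished manuscript*

## Abstract

A nearest neighbor data structure for $n$ points in $\mathbb R^d$ is *sublinear* if it is much smaller than its input and, when $d\gg n$, reads only a small part of the query. Such data structures were known only for $\ell_p$-norms. For $\ell_\infty$, all known ones use at least quadratic space [White and Zhang 2026].

The question of this paper is: *How much space does a $c$-approximation need under an arbitrary monotone norm?* This class contains all symmetric norms and their weighted and nested combinations. We show that the worst-case answer is $n\cdot\min(n,d)^{\Theta(1/c)}$, up to polylogarithmic factors.

- For every monotone norm and every $k$, we give an $O(k)$-approximation with $\tilde O(n^{1+1/k})$ space and $\tilde O(n)$ query time, both independent of $d$. With $\tilde O(n^2)$ space the approximation is $3+\epsilon$.
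- For $d\le n$, we give an $O(k)$-approximation with $\tilde O(nd^{1/k})$ space.
- For $\ell_\infty$, both space bounds are tight up to the constant in the exponent, even if the query time is unlimited.

We also show that the $\ell_p$-norms with $p<\infty$ are the only symmetric norms that allow every approximation $1+\epsilon$ while reading $o(d)$ coordinates of the query.

## 1 Introduction

**Nearest Neighbor.** In the $c$-approximate nearest neighbor problem we preprocess a set $C$ of $n$ points in a normed space $\mathbb R^d$. On a query $q$, we must name a point of $C$ whose distance to $q$ is at most $c$ times the smallest such distance. Most data structures keep all $nd$ input numbers and read all of $q$.

**Ultra-High Dimensions.** Herold, Nanongkai, Spoerhase, Varma and Wu [11] asked whether both costs can be avoided when $d\gg n$, and showed that they can for $\ell_p$-norms. Their analysis uses that $\|x\|_p^p$ is a sum over the coordinates. Many natural distances lack this form, for example the sum of the ten largest differences, or the largest $\ell_1$-distance over groups of features.

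These distances are still *monotone*: making a coordinate larger in absolute value never decreases the norm. Some assumption of this kind is needed, since a general norm need not be related to the coordinates at all. We study the problem for all monotone norms.

**Related Work and Existing Results.** Space is counted in words. The notation $\tilde O$ hides factors polynomial in $\log n$, $1/\epsilon$ and $1/\delta$, where $\delta$ is the failure probability.

- For $\ell_1$ and $\ell_2$, Herold et al. [11] obtain approximation $1+\epsilon$ with space and query time near-linear in $n$. For other finite $p$, their space is quadratic and both bounds are exponential in $p$. They also show that $\Omega(n)$ coordinates must be read.
- For $\ell_\infty$, White and Zhang [16] give three data structures, each with $O(n^2\log d)$ space. One has approximation $3$ and query time $O(n^2)$. The others have query time $\tilde O(n^{1+1/k})$ and approximation $O(k\log\log n)$ or $O(k^{\log_23})$. They show that approximation below $3$ requires reading $\Omega(d)$ coordinates.
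- For $d\le n$, Indyk and Wagner [13] give near-optimal space bounds for $\ell_2$. The known data structures for $\ell_\infty$ [12] and for symmetric norms [3] optimize the query time, and their space bounds are at least $nd$. Bao et al. [5] sketch $\ell_\infty$ with about $d^{O(1/c)}$ bits per point, but they bound contraction only on average.

We know of no earlier constant approximation for $\ell_\infty$ whose space is polynomially below $n\cdot\min(n,d)$. We also know of no earlier sublinear data structure for general symmetric norms.

**Our Results.** The following hold for every monotone norm and every integer $k\ge1$. The hidden constants do not depend on the norm, and preprocessing takes expected polynomial time.

| Approximation | Space | Query time | See |
|---|---|---|---|
| $3+\epsilon$ | $\tilde O(n^2)$ | $\tilde O(n)$ | Theorem A.1 |
| $4k-1+\epsilon$ | $\tilde O(n^{1+1/k})$ | $\tilde O(n^{1+1/k})$ | Theorem 4.1 |
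| $12k-3+\epsilon$ | $\tilde O(n^{1+1/k})$ | $\tilde O(n)$ | Theorem 4.1 |
| $32k+3+\epsilon$, for $d\le n$ | $\tilde O(nd^{1/k})$ | $\tilde O(nd)$ plus $\tilde O(n)$ norm evaluations | Theorem B.1 |

For example, constant approximation is possible with $n^{1.01}$ words and near-linear query time. We complement these bounds as follows.

- For $\ell_\infty$, every $c$-approximation needs $\Omega\big(c^{-2}n\cdot\min(n,d)^{1/(4c+8)}\big)$ bits. For constant $c<5$ and $d\ge n^2$, it needs $\Omega(n^2)$ bits. Both bounds allow unlimited query time. See Theorem C.1.
- Every symmetric norm other than the $\ell_p$-norms with $p<\infty$ has an $\epsilon_0>0$ for which approximation $1+\epsilon_0$ requires reading $\Omega(d)$ coordinates. See Theorem C.3.

So, over the class of monotone norms, the first row of the table is near-optimal in all three columns. Also, the best approximation achievable with $\tilde O(n)$ space in dimension $d=n$ is $\Theta(\log n/\log\log n)$.

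**Perspective: Compressing Nearest Neighbor.** The trade-off resembles that of distance oracles [15]. A distance oracle, however, is asked only about points it has seen. Our data structure must locate a new point, without reading that point and without storing the old ones.

Three questions remain open. The first is the constant in the exponent: under the Erdős girth conjecture, the best approximation with $\tilde O(n^{1+1/k})$ space lies between $2k+1$ and $4k-1+\epsilon$. The second is the optimal space for each individual norm, since our lower bound is for $\ell_\infty$. The third is a faster query when $d\le n$.

**Organization.** Section 2 outlines the ideas, and Section 3 sets up the basic tools. Section 4 gives the main data structure. Appendix A contains the quadratic-space warm-up, Appendix B treats $d\le n$, and Appendix C proves the lower bounds.

## 2 Technical Overview

**Warmup: Quadratic Space via Norming Functionals.** For two points $x,y$, we sample coordinates according to a norming functional of $x-y$. This gives a *test*: a 1-Lipschitz function that separates $x$ from $y$ by $\|x-y\|$ and can be estimated from a few coordinates. It extends the truncated importance sampling of [11].

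A test lets us prove that the query is far from $x$ or far from $y$. Choosing a good point from such comparisons is the task solved in hypothesis selection, and we adapt the filtering method of [1, 2].

**Towards Subquadratic Space via Entropy.** White and Zhang [16] show by a girth argument that in $\ell_\infty$, $n^{1+1/k}$ coordinates preserve all distances in $C$ up to a factor $O(k)$. This does not reduce the space, because every point has a value on every selected coordinate. We need each point to remember only about $n^{1/k}$ values.

For each point $x$ and radius $t$, we take a distribution on $C$ of nearly maximum entropy that every single test places almost entirely within $t$ of $x$. It serves as a ball around $x$, and its entropy $h_t(x)$ serves as the logarithm of the volume. The dual weights of this optimization give a short list of tests for $x$.

If the list of $x$ does not separate $x$ from $y$, then the ball of radius $t-1$ around $y$ is close to the ball of radius $t$ around $x$. Their KL divergence is at most about $h_t(x)-h_{t-1}(y)$. Entropy is at most $\ln n$, so one of $k$ such differences is at most $(\ln n)/k$. The two balls then overlap, which is impossible if $x$ and $y$ are far apart.

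The telescoping step is region growing [4]. Bounding divergences by entropy increments is familiar from the study of random walks [7].

**Removing the Need to Know the Distance.** The distance from $q$ to $C$ cannot be estimated from few coordinates, so comparisons must be sound at every scale. We therefore need to know which list, if any, separates a given pair, and we cannot afford one bit per pair. Short labels, obtained by correlated sampling from the balls as in [9], supply this information. A minimum spanning tree limits the number of scales, as in [10].

**Replacing $n$ by $d$.** If $h_k(x)$ is at most about $\ln d$, the same argument gives lists of length about $d^{1/k}$. Otherwise the ball of $x$ is so spread out that it can be sampled from a shared set of about $n/d$ landmarks, which we store in full. The coordinatewise median of a few such samples approximates $x$. Landmarks go back to [15], and coordinatewise medians are also used in [5].

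## 3 Preliminaries

We write $x^{(j)}$ for the $j$-th coordinate of $x$, and $|x|$ for the vector of absolute values. Entropy and KL divergence use natural logarithms.

**Definition 3.1 (Monotone Norm).** A norm is *monotone* if $|x|\le|y|$ coordinatewise implies $\|x\|\le\|y\|$. It is *symmetric* if it is also invariant under permutations of the coordinates.

The input is a list of $n\ge2$ points, and an answer is an index into this list. For the upper bounds we discard duplicates. A word holds an index, an input coordinate or a real number. Apart from input coordinates, the stored reals need only $O(\log(n/\epsilon))$ significant bits, and we ignore this rounding. Preprocessing may evaluate the norm and compute a norming functional of a given vector.

We may assume $k\le\lceil\ln n\rceil$, since a larger $k$ improves none of our bounds. Throughout, $\kappa$ is a large absolute constant and $\xi=\epsilon/(\kappa k)$.

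**Theorem 3.2 (Chernoff and Hoeffding Bounds).** Let $X$ be a sum of $s$ independent $[0,1]$-valued variables, and let $\mu=\mathbb EX\le\mu'$. Then
$$\Pr[X\le\mu/2]\le e^{-\mu/8},\qquad \Pr[X\ge2\mu']\le e^{-\mu'/3},\qquad \Pr[|X-\mu|\ge\zeta s]\le2e^{-2\zeta^2s}.$$

**Lemma 3.3 (Tests).** Let $a\in\mathbb R^d$, $v\in\mathbb R^d_{\ge0}$ and $0<R\le\|v\|$. There is a distribution $\mu$ on the support of $v$ for which
$$g_{a,v,R}(z)=\mathbb E_{j\sim\mu}\min\Big\{R,\ \|v\|\cdot\frac{|z^{(j)}-a^{(j)}|}{v^{(j)}}\Big\}$$
is 1-Lipschitz in $z$.

*Proof.* Let $f$ be a norming functional of $v$, so $\langle f,v\rangle=\|v\|$ and $\langle f,y\rangle\le\|y\|$ for all $y$. Changing signs preserves the norm, so $\langle|f|,|y|\rangle\le\|y\|$ for all $y$. In particular $\langle|f|,v\rangle=\|v\|$. Put $\mu(j)=|f^{(j)}|v^{(j)}/\|v\|$. Then $|g(z)-g(z')|\le\langle|f|,|z-z'|\rangle\le\|z-z'\|$. ∎

We call $g_{a,v,R}$ a *test* with *cap* $R$. For $R\le\|x-y\|$, the *pair test* $g_{x,|y-x|,R}$ equals $0$ at $x$ and $R$ at $y$.

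To *store* a test, we draw $O(k^2\xi^{-2}\log(n/(\xi\delta)))$ indices $j\sim\mu$. We keep $R$ and, for each index, the numbers $j$, $a^{(j)}$ and $\|v\|/v^{(j)}$. The empirical mean $\hat g(q)$ is then computable in $\tilde O(1)$ time.

We store only $\mathrm{poly}(n/\xi)$ tests, and we draw their indices at the end of preprocessing. By Hoeffding's bound, for any fixed query $q$, with probability at least $1-\delta/3$,
$$|\hat g(q)-g(q)|\le \xi R/(4k)\quad\text{for every stored test }g\text{ with cap }R.\tag{1}$$
We fix $q$ and condition on (1) in all upper bounds.

**Definition 3.4 (Comparator).** A *$K$-comparator* on a set $V$ is a function $w:V\times V\to\mathbb R_{\ge0}$ such that for all $x,y\in V$,
$$w(x,y)\le\|q-x\|\qquad\text{and}\qquad\max\{w(x,y),w(y,x)\}\ge\frac{\|x-y\|}{2K}.$$

**Lemma 3.5 (Selection).** Given a $K$-comparator on a set $V$ of $m$ points, we can find a $(2K+1)$-approximate nearest neighbor of $q$ in $V$ with probability at least $1-\delta$. This takes $O(m\delta^{-2}\log^2(2m/\delta))$ evaluations of $w$ and comparable time.

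The proof is in Appendix A.

## 4 Data Structure with $\tilde O(n^{1+1/k})$ Space for Monotone Norms

**Theorem 4.1.** Consider $n$ points in $\mathbb R^d$ under a monotone norm, an integer $k\ge1$, and $\epsilon,\delta\in(0,1)$. There is a randomized data structure of $\tilde O(n^{1+1/k})$ words that, for any query, with probability at least $1-\delta$,

(i) returns a $(4k-1+\epsilon)$-approximate nearest neighbor in $\tilde O(n^{1+1/k})$ time, or, if we prefer,

(ii) returns a $(12k-3+\epsilon)$-approximate nearest neighbor in $\tilde O(n)$ time.

The heart of the proof is a structure that handles one distance scale.

**Definition 4.2 (Flagging Structure).** A *$K_0$-flagging structure* for $V\subseteq C$ at scale $\sigma$ receives a pair $\{x,y\}\subseteq V$ and flags some of its two points. Every flagged point must be at distance at least $(1/2-\xi)\sigma$ from $q$. If $\|x-y\|>K_0\sigma$, at least one point must be flagged.

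In Sections 4.1–4.3 we fix $V$ and rescale so that $\sigma=1$. Let $\mathcal G$ be a finite family of tests with caps at most $4k$. We require that for each pair in $V$ with $\|x-y\|>2k-1$, it contains the pair test with cap $\min\{\|x-y\|,2k\}$.

We use a parameter $0<\Delta\le\ln n+1$, which is $(\ln n)/k$ in Theorem 4.1. Put
$$\Lambda=\ln n+7,\qquad M=e^{\Delta+6},\qquad\eta=\frac1{16M\Lambda},\qquad\gamma=\frac\eta\Lambda .$$

> **Algorithm 1: Flagging at scale 1.**
>
> *Preprocessing.*
> 1. For each $x\in V$, compute the balls $\pi_{x,0},\dots,\pi_{x,k}$ (Section 4.1).
> 2. Compute a list $L_x\subseteq\mathcal G$ (Section 4.2). Store each $g\in L_x$ together with $g(x)$.
> 3. Store labels that determine a predicate $\mathsf{Sep}$ (Section 4.3).
>
> *Query.* For each of the two orders $(x,y)$ of the pair, if $\mathsf{Sep}(x,y)$ holds, do the following. If some $g\in L_x$ has $|\hat g(q)-g(x)|\ge1/2$, flag $x$. Otherwise flag $y$.

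### 4.1 Maximum-Entropy Balls

For $x\in V$, $t\in\{0,\dots,k\}$ and $g\in\mathcal G$, let
$$\mathsf{Out}_t(x,g)=\{z\in V:|g(z)-g(x)|>t\}.$$
Weights $\lambda_{x,t}:\mathcal G\to\mathbb R_{\ge0}$, with total $|\lambda_{x,t}|$, define a distribution on $V$ by
$$\pi_{x,t}(z)=\frac1{Z_{x,t}}\exp\Big(-\sum_{g}\lambda_{x,t}(g)\,\mathbf 1[z\in\mathsf{Out}_t(x,g)]\Big),$$
where $Z_{x,t}$ is the normalizing constant. Let $h_t(x)\in[0,\ln|V|]$ be its entropy.

**Lemma 4.3.** In polynomial time we can find weights such that for all $x$ and $t$:

(a) $\pi_{x,t}(\mathsf{Out}_t(x,g))\le\eta+\gamma$ for every $g\in\mathcal G$;

(b) $|\lambda_{x,t}|\le\Lambda/\eta$;

(c) $\ln Z_{x,t}+(\eta+\gamma)|\lambda_{x,t}|\le h_t(x)+2$.

*Proof.* Fix $x$ and $t$, drop them from the notation, and write $p_g=\pi(\mathsf{Out}(g))$. Let $\Phi(\lambda)=\ln Z+\eta|\lambda|$. The point $x$ lies in no set $\mathsf{Out}(g)$, so $Z\ge1$ and $\Phi\ge\eta|\lambda|$. The first and second derivatives of $\Phi$ in $\lambda(g)$ are $\eta-p_g$ and $p_g(1-p_g)\le1/4$.

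Start from $\lambda=0$, where $\Phi\le\ln n$. Apply the following steps as long as one is possible.

- If $p_g>\eta+\gamma$, increase $\lambda(g)$ by $\gamma$.
- If $p_g<\eta-\gamma$ and $\lambda(g)>0$, decrease $\lambda(g)$ by $\gamma$.

The weights remain nonnegative multiples of $\gamma$. Each step lowers $\Phi$ by at least $\gamma^2-\gamma^2/8$, so there are at most $2\Lambda/\gamma^2$ steps.

At the end (a) holds, and (b) follows from $\eta|\lambda|\le\Phi\le\Lambda$. Moreover,
$$h=\ln Z+\sum_g\lambda(g)p_g\ge\ln Z+(\eta-\gamma)|\lambda|.$$
Since $2\gamma|\lambda|\le2$ by (b), this gives (c). ∎

### 4.2 Unseparated Points Have Similar Balls

A test $g$ *separates* $x$ and $y$ if $|g(x)-g(y)|>1$. Let $\lambda_x=\sum_{t=1}^k\lambda_{x,t}$. Let $Y_x$ be the set of $y\in V$ for which the tests separating $x$ and $y$ have total $\lambda_x$-weight more than $1$.

By averaging, for every nonempty $Y\subseteq Y_x$ some test separates $x$ from at least $|Y|/|\lambda_x|$ points of $Y$. Greedy set cover therefore gives a list $L_x\subseteq\mathcal G$ that separates $x$ from every point of $Y_x$. By Lemma 4.3(b),
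$$|L_x|\le|\lambda_x|\ln n+1=\tilde O(e^\Delta).$$

**Lemma 4.4.** If no test in $L_x$ separates $x$ and $y$, then for $1\le t\le k$,
$$\mathrm{KL}(\pi_{y,t-1}\,\|\,\pi_{x,t})\le h_t(x)-h_{t-1}(y)+3.$$

*Proof.* By the definition of $\pi_{x,t}$, the divergence equals
$$-h_{t-1}(y)+\ln Z_{x,t}+\sum_g\lambda_{x,t}(g)\,\pi_{y,t-1}(\mathsf{Out}_t(x,g)).$$
Since $y\notin Y_x$, the tests that separate $x$ and $y$ contribute at most $1$ to the sum. For every other test, $\mathsf{Out}_t(x,g)\subseteq\mathsf{Out}_{t-1}(y,g)$. This set has $\pi_{y,t-1}$-mass at most $\eta+\gamma$ by Lemma 4.3(a). So the sum is at most $1+(\eta+\gamma)|\lambda_{x,t}|$, and Lemma 4.3(c) finishes the proof. ∎

For $1\le t\le k$, define the *overlap*
$$\omega_t(x,y)=\sum_{z\in V}\min\{\pi_{y,t-1}(z),\,M\pi_{x,t}(z)\}.$$
Call the triple $(x,y,t)$ *balanced* if $\lfloor h_t(x)\rfloor-\lfloor h_{t-1}(y)\rfloor\le\Delta$.

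**Lemma 4.5.**

(a) If $(x,y,t)$ is balanced and no test in $L_x$ separates $x$ and $y$, then $\omega_t(x,y)\ge1/\Lambda$.

(b) If $\|x-y\|>2k-1$, then $\omega_t(x,y)\le1/(4\Lambda)$ for all $t$.

*Proof.* (a) Write $\pi=\pi_{y,t-1}$ and $\pi'=\pi_{x,t}$. By Lemma 4.4, $\mathbb E_\pi\ln(\pi/\pi')\le\Delta+4$. The negative part of $\ln(\pi/\pi')$ has expectation
$$\sum_{z:\,\pi(z)<\pi'(z)}\pi(z)\ln\frac{\pi'(z)}{\pi(z)}\le\sum_z\pi'(z)=1.$$
So the positive part has expectation at most $\Delta+5$. By Markov's inequality, the set where $\pi\le M\pi'$ has $\pi$-mass at least $1/(\Delta+6)\ge1/\Lambda$. This mass is a lower bound on the overlap.

(b) The pair test $g$ of $x$ and $y$ has $|g(x)-g(y)|>2k-1\ge t+(t-1)$. Hence every $z$ lies in $\mathsf{Out}_t(x,g)$ or in $\mathsf{Out}_{t-1}(y,g)$. By Lemma 4.3(a), the overlap is at most $2\eta M+2\eta\le4\eta M=1/(4\Lambda)$. ∎

### 4.3 Labels Identify a Separating List

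Let $s=\lceil\kappa\Lambda^2\rceil$. Draw $s|V|$ independent uniform pairs $(z_i,\theta_i)\in V\times[0,1]$, and let
$$I_{x,t}=\{i:\theta_i\le\pi_{x,t}(z_i)\},\qquad J_{x,t}=\{i:\theta_i\le M\pi_{x,t}(z_i)\}.$$
The *label* of $x$ consists of these sets and the integers $\lfloor h_t(x)\rfloor$, for $0\le t\le k$.

We have $\mathbb E|I_{x,t}|=s$, $\ \mathbb E|J_{x,t}|\le Ms$ and $\mathbb E|I_{y,t-1}\cap J_{x,t}|=s\,\omega_t(x,y)$. By Theorem 3.2 and a union bound over $O(kn^2)$ events, with probability at least $1/2$ the following hold for all $x,y,t$:

- $|I_{x,t}|\le2s$ and $|J_{x,t}|\le2Ms$.
- If $\omega_t(x,y)\ge1/\Lambda$, then $|I_{y,t-1}\cap J_{x,t}|\ge s/(2\Lambda)$.
- If $\omega_t(x,y)\le1/(4\Lambda)$, then $|I_{y,t-1}\cap J_{x,t}|<s/(2\Lambda)$.

Preprocessing redraws the pairs until these conditions hold.

We say that $\mathsf{Sep}(x,y)$ holds if, for some $t$, the triple $(x,y,t)$ is balanced and $|I_{y,t-1}\cap J_{x,t}|<s/(2\Lambda)$. With sorted labels this can be decided in $\tilde O(1)$ time.

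Call $x$ *light* if $\lfloor h_k(x)\rfloor\le k\Delta$, and *heavy* otherwise.

**Lemma 4.6.** Algorithm 1 uses $\tilde O(e^\Delta|V|)$ words and $\tilde O(e^\Delta)$ query time. Every flagged point is at distance at least $1/2-\xi$ from $q$. If $\|x-y\|>2k-1$ and at least one of $x,y$ is light, then at least one of them is flagged.

*Proof.* The space and time bounds follow from the sizes of the lists and labels.

Suppose $\mathsf{Sep}(x,y)$ holds. By (1), all estimates $\hat g(q)$ have error at most $\xi$. If $x$ is flagged because of $g$, then $\|q-x\|\ge|g(q)-g(x)|\ge1/2-\xi$.

Now suppose $y$ is flagged instead. The level $t$ that witnesses $\mathsf{Sep}(x,y)$ has $\omega_t(x,y)<1/\Lambda$. By Lemma 4.5(a), some $g\in L_x$ separates $x$ and $y$. Since $|\hat g(q)-g(x)|<1/2$, we get $|\hat g(q)-g(y)|>1/2$. Hence $\|q-y\|\ge1/2-\xi$.

For the last claim, let $x$ be light. Put $x_t=x$ if $k-t$ is even, and $x_t=y$ otherwise. Then
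$$\sum_{t=1}^k\big(\lfloor h_t(x_t)\rfloor-\lfloor h_{t-1}(x_{t-1})\rfloor\big)\le\lfloor h_k(x)\rfloor\le k\Delta .$$
So some triple $(x_t,x_{t-1},t)$ is balanced. By Lemma 4.5(b), its overlap is at most $1/(4\Lambda)$. Thus $\mathsf{Sep}(x_t,x_{t-1})$ holds, and a point is flagged. ∎

### 4.4 From One Scale to All Scales

**Lemma 4.7.** Let $1\le K_0\le17k$ and $S,T\ge1$. Suppose that for every $V\subseteq C$ and every scale there is a $K_0$-flagging structure with $S|V|$ words and query time $T$. Then there is a $K$-comparator on $C$ with $\tilde O(nS)$ words and evaluation time $\tilde O(T)$, where
$$K=\frac{(K_0+2\xi)(1+\xi)}{1-4\xi}=K_0(1+O(\xi)).$$

*Proof.* The scales are the integer powers of $1+\xi$. Fix a minimum spanning tree of $C$, and let $B=2(K_0+1)$.

At scale $\sigma$, the *cells* are the components formed by the tree edges of length at most $\xi\sigma/n$. Each cell has diameter at most $\xi\sigma$. A cell is *active* if it is incident to a tree edge with length in $(\xi\sigma/n,B\sigma]$. Let $V_\sigma$ contain one representative of each active cell, and build a flagging structure for every nonempty $V_\sigma$.

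A tree edge activates two cells at each of $O(\xi^{-1}\log(nB/\xi))$ scales. Hence $\sum_\sigma|V_\sigma|=\tilde O(n)$, which gives the space bound.

Set $w(x,x)=0$. For $x\ne y$, let $b$ be the largest edge length on the tree path between them. Then $b\le\|x-y\|\le nb$. Consider each scale $\sigma\in[b/B,nb]$ at which $x$ and $y$ lie in distinct active cells, and query the flagging structure on their representatives. Let $w(x,y)$ be the largest value $(1/2-2\xi)\sigma$ among the scales at which the representative of $x$ is flagged, or $0$ if there is none.

This takes $\tilde O(1)$ flagging queries. The value $b$ and the representatives can be found in $O(\log n)$ time each, using jump pointers in the merge tree of Kruskal's algorithm. Each point is within $\xi\sigma$ of its representative, so $w(x,y)\le\|q-x\|$.

Let $\sigma$ be the largest scale with $(K_0+2\xi)\sigma<\|x-y\|$. Then
$$b\le\|x-y\|\le(K_0+2\xi)(1+\xi)\sigma\le B\sigma,$$
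so $\sigma\in[b/B,nb]$. At this scale $x$ and $y$ lie in distinct cells. Both cells are active, because the tree path between $x$ and $y$ leaves each of them by an edge of length at most $b$.

The two representatives are more than $K_0\sigma$ apart, so one of them is flagged. Therefore $\max\{w(x,y),w(y,x)\}\ge(1/2-2\xi)\sigma\ge\|x-y\|/(2K)$. ∎

### 4.5 Space and Query Complexity

*Proof of Theorem 4.1.* With $\Delta=(\ln n)/k$, every point is light. So Lemma 4.6 gives $(2k-1)$-flagging structures. By Lemma 4.7 we obtain a $(2k-1+O(k\xi))$-comparator on $C$. It has $\tilde O(n^{1+1/k})$ words and evaluation time $\tilde O(n^{1/k})$. Lemma 3.5 now gives (i).

For (ii), split $C$ into $\lceil n/m\rceil$ groups of at most $m=\lceil n^{1/k}\rceil$ points. For each group build the data structure of Theorem A.1. These use $\tilde O(nm)$ words in total.

On a query, first obtain a winner from each group, in total time $\tilde O(n)$. With probability at least $1-\delta/3$, the group containing the true nearest neighbor returns a $(3+O(\xi))$-approximation. Then apply Lemma 3.5 to the winners, with failure probability $\delta/3$, using the comparator on $C$. This takes $\tilde O(n/m)$ evaluations, and hence $\tilde O(n)$ time.

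The approximation is $(3+O(\xi))(4k-1+O(k\xi))\le12k-3+\epsilon$. Together with (1), the failure probability is at most $\delta$. ∎

## References

1. A. Aamand, M. Aliakbarpour, J. Y. Chen, S. Silwal. How fast can you find a good hypothesis? COLT 2026. arXiv:2509.03734.
2. M. Aliakbarpour, M. Bun, A. Smith. Optimal hypothesis selection in (almost) linear time. NeurIPS 2024.
3. A. Andoni, H. L. Nguyen, A. Nikolov, I. Razenshteyn, E. Waingarten. Approximate near neighbors for general symmetric norms. STOC 2017.
4. B. Awerbuch, D. Peleg. Sparse partitions. FOCS 1990.
5. Y. Bao, A. Baweja, N. Menand, E. Waingarten, N. White, T. Zhang. Average-distortion sketching. arXiv:2411.05156.
6. Z. Bar-Yossef, T. S. Jayram, R. Kumar, D. Sivakumar. An information statistics approach to data stream and communication complexity. J. Comput. Syst. Sci., 2004.
7. I. Benjamini, H. Duminil-Copin, G. Kozma, A. Yadin. Disorder, entropy and harmonic functions. Ann. Probab., 2015.
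8. F. Bohnenblust. An axiomatic characterization of $L_p$-spaces. Duke Math. J., 1940.
9. M. Braverman, A. Rao. Information equals amortized communication. FOCS 2011.
10. S. Har-Peled, P. Indyk, R. Motwani. Approximate nearest neighbor: towards removing the curse of dimensionality. Theory of Computing, 2012.
11. M. G. Herold, D. Nanongkai, J. Spoerhase, N. Varma, Z. Wu. Sublinear data structures for nearest neighbor in ultra high dimensions. SoCG 2025. arXiv:2503.03079.
12. P. Indyk. On approximate nearest neighbors under $\ell_\infty$ norm. J. Comput. Syst. Sci., 2001.
13. P. Indyk, T. Wagner. Approximate nearest neighbors in limited space. COLT 2018.
14. M. Saks, X. Sun. Space lower bounds for distance approximation in the data stream model. STOC 2002.
15. M. Thorup, U. Zwick. Approximate distance oracles. J. ACM, 2005.
16. N. White, T. Zhang. Approximate nearest neighbor in ultra-high dimensional $\ell_\infty$. arXiv:2609.09427.

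## A Warm-Up: Data Structure with $\tilde O(n^2)$ Space and $\tilde O(n)$ Query Time

**Theorem A.1.** For $n$ points under any monotone norm, there is a data structure of $\tilde O(n^2)$ words that returns a $(3+\epsilon)$-approximate nearest neighbor in $\tilde O(n)$ time, with probability at least $1-\delta$.

*Proof.* For each unordered pair $\{x,y\}$, store the pair test $g$ with cap $R=\|x-y\|$, where $g(x)=0$ and $g(y)=R$. Put
$$w(x,y)=\max\{0,\ \hat g(q)-\xi R\},\qquad w(y,x)=\max\{0,\ R-\hat g(q)-\xi R\}.$$
By (1) and the Lipschitz property, these are at most $\|q-x\|$ and $\|q-y\|$, respectively. Their sum is at least $(1-2\xi)R$. So $w$ is a $(1-2\xi)^{-1}$-comparator with evaluation time $\tilde O(1)$. Lemma 3.5 gives approximation $3+O(\xi)$. ∎

It remains to prove the selection lemma. The algorithm is a variant of those in [1, 2]. We choose its thresholds from the samples, which avoids their additive error.

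*Proof of Lemma 3.5.* Let $\beta=\delta/2$, $N=\lceil(2/\beta)\ln m\rceil+1$ and $s=\lceil(6/\beta)\ln(Nm/\beta)\rceil$. Start with $A=V$. Repeat the following round until $A$ is empty, at most $N$ times.

1. Draw $x_1,\dots,x_s$ independently and uniformly from $A$.
2. For each $y\in V$, let $\tau_y$ be the $\lceil\beta s\rceil$-th largest of the values $w(x_i,y)$.
3. Let $\tau=\max_y\tau_y$, attained at $y_0$. Remove from $A$ all $x$ with $w(x,y_0)\ge\tau$.

Output a uniformly random sample from the round with the smallest $\tau$. The number of evaluations is $O(Nms)$, as claimed.

We first show that $A$ becomes empty. Fix a round and a point $y$. The sets $\{x\in A:w(x,y)\ge\tau'\}$ are nested as $\tau'$ varies. Let $A_y$ be the largest of them that has fewer than $\beta|A|/2$ points. The probability that at least $\beta s$ samples lie in $A_y$ is at most $e^{-\beta s/6}\le\beta/(Nm)$. So with probability at least $1-\beta$, this happens in no round and for no $y$.

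The removed set contains at least $\beta s$ samples. It is therefore not contained in $A_{y_0}$, and so it has at least $\beta|A|/2$ points. Since $m(1-\beta/2)^N<1$, the set $A$ becomes empty.

Let $x^*$ be the nearest neighbor of $q$ in $V$, at distance $r$. In the round that removes $x^*$, we have $\tau\le w(x^*,y_0)\le r$. So the chosen round has $\tau_{x^*}\le\tau\le r$. Fewer than $\beta s$ of its samples have $w(x_i,x^*)>r$.

Thus with overall probability at least $1-2\beta$, the output $z$ has $w(z,x^*)\le r$. Also $w(x^*,z)\le r$. Hence $\|z-x^*\|\le2Kr$ and $\|q-z\|\le(2K+1)r$. ∎

## B Data Structure with $\tilde O(nd^{1/k})$ Space for $d\le n$

**Theorem B.1.** Consider $n$ points in $\mathbb R^d$ under a monotone norm, with $d\le n$, and an integer $k\ge1$. There is a data structure of $\tilde O(nd^{1/k})$ words that returns a $(32k+3+\epsilon)$-approximate nearest neighbor with probability at least $1-\delta$. A query takes $\tilde O(nd)$ time and $\tilde O(n)$ evaluations of the norm.

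We work at scale $1$ as in Section 4, now with $\Delta=(\ln d+1)/k$. Lemma 4.6 handles every pair that contains a light point. We show that heavy points can be approximately reconstructed.

### B.1 The Ball of a Heavy Point Is Spread Out

Let $x$ be heavy, so that $h_k(x)>\ln d+1$. In particular $|V|>d$. Write $\pi=\pi_{x,k}$ and $S=\{z:\pi(z)\le1/d\}$. Then
$$h_k(x)\le\ln d+\pi(S)\ln\frac n{\pi(S)}\le\ln d+\pi(S)\ln n+\frac1e,$$
which gives $\pi(S)\ge1/(2\Lambda)$. Let $\rho_x$ be $\pi$ conditioned on $S$. For all $z\in V$, and for every test $g$ that satisfies Lemma 4.3(a) at $(x,k)$,
$$\rho_x(z)\le\frac{2\Lambda}d\qquad\text{and}\qquad\rho_x(\mathsf{Out}_k(x,g))\le4\eta\Lambda=\frac1{4M}<\frac1{24}.\tag{2}$$

Define a vector $u_x$ by letting $u_x^{(j)}$ be the least number with
$$\Pr_{z\sim\rho_x}\big[\,|z^{(j)}-x^{(j)}|\le u_x^{(j)}\,\big]\ge\tfrac23 .$$

**Lemma B.2.** In polynomial time we can choose $\mathcal G$ and the weights so that Lemma 4.3 holds and $\|u_x\|\le4k$ for every heavy $x$.

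*Proof.* Run the local search of Lemma 4.3 to completion. Suppose some heavy $x$ has $\|u_x\|>4k$, and let $g=g_{x,u_x,4k}$.

By the minimality of $u_x^{(j)}$, for each $j$ we have $|z^{(j)}-x^{(j)}|\ge u_x^{(j)}$ with $\rho_x$-probability at least $1/3$. Hence $\mathbb E_{\rho_x}g\ge4k/3$.

On the other hand, $g(x)=0$ and $g\le4k$. If $g$ satisfied Lemma 4.3(a) at $(x,k)$, then (2) would give $\mathbb E_{\rho_x}g\le k+4k/24<4k/3$. So $g$ violates (a).

Add $g$ to $\mathcal G$, with weight zero for all points and levels, and resume the local search. Adding $g$ changes none of the potentials $\Phi$, and it forces at least one further step. Over all points and levels there are at most $2n(k+1)\Lambda/\gamma^2$ steps in total. So the process ends in polynomial time. ∎

We compute the lists and labels after this process has ended.

### B.2 Medians of Landmarks Reconstruct Heavy Points

**Lemma B.3.** With $\tilde O(|V|)$ additional words we can compute, for any heavy $x$ and in $\tilde O(d)$ time, a vector $\tilde x$ with $\|\tilde x-x\|\le4k$.

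*Proof.* Assume a heavy point exists, and let $s=\lceil\kappa\Lambda^2\rceil$. Draw an infinite sequence of independent uniform pairs $(z_i,\theta_i)\in V\times[0,2\Lambda/d]$. A heavy point $x$ *accepts* $i$ if $\theta_i\le\rho_x(z_i)$.

By (2), each index is accepted with probability $d/(2\Lambda|V|)$, and the accepted points are independent samples from $\rho_x$. Let $\tilde x$ be the coordinatewise median of the first $s$ of them.

Except with probability $e^{-s/4}$, these $s$ indices are among the first $N=\lceil4s\Lambda|V|/d\rceil$. For each $j$, except with probability $2e^{-s/18}$, more than half of the samples are within $u_x^{(j)}$ of $x$ in coordinate $j$. There are at most $n^2$ pairs $(x,j)$. So with probability at least $1/2$ none of these failures occurs, and we redraw until this is the case.

Then $|\tilde x-x|\le u_x$ coordinatewise. By monotonicity and Lemma B.2, $\|\tilde x-x\|\le4k$.

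We store $z_1,\dots,z_N$ in full, and $s$ indices for each heavy point. Since $d<|V|$, this takes $Nd+s|V|=\tilde O(|V|)$ words. ∎

*Proof of Theorem B.1.* Add one rule to Algorithm 1: flag a heavy point $x$ of the pair if $\|q-\tilde x\|\ge4k+1/2$. Such a point has $\|q-x\|\ge1/2$.

Let $\|x-y\|>16k+1$. If one of the two points is light, Lemma 4.6 shows that a point is flagged. If both are heavy, then
$$\|q-\tilde x\|+\|q-\tilde y\|\ge\|x-y\|-8k>8k+1,$$
so the new rule flags a point.

We thus have $(16k+1)$-flagging structures with $\tilde O(d^{1/k})$ words per point. Each flagging query takes $\tilde O(d)$ time and at most two evaluations of the norm. Lemmas 4.7 and 3.5 finish the proof. ∎

## C Lower Bounds

### C.1 Lower Bound for Space

In this section the query algorithm may read all of $q$, run for any amount of time, and share its random bits with preprocessing. It must succeed with probability at least $2/3$ on every data set and query.

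**Theorem C.1.** Let $n,d\ge4$ and $c\ge1$. Every $c$-approximate nearest neighbor data structure for $n$ points in $(\mathbb R^d,\ell_\infty)$ needs
$$\Omega\big(c^{-2}\,n\cdot\min(n,d)^{1/(4c+8)}\big)$$
bits. If $d\ge n^2$ and $c\le5(1-\epsilon)$, it needs $\Omega(\epsilon^2n^2)$ bits.

White and Zhang [16] use graphs of high girth to bound the number of coordinates in a subset embedding. A bound on arbitrary encodings needs more, because a query for one edge reveals information about the other edges. We control this leakage by giving each edge a random amplitude and changing it in small steps, in the style of [6, 14].

**Lemma C.2.** Let $\Gamma\ge4$ be even, and let $G$ be a graph with $n_0$ vertices, $m\ge1$ edges and girth at least $\Gamma$. Suppose $n\ge rn_0$ for an integer $r\ge1$, $\ d\ge m+1$, and $c\le(1-\epsilon)(\Gamma+1)$. Then a $c$-approximation for $\ell_\infty$ needs $\Omega(\epsilon^2rm/\Gamma^2)$ bits.

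*Proof.* Let $h=(\Gamma-1)/2$ and $L=\lceil\Gamma/\epsilon\rceil$. For each edge $e=uv$, with an arbitrary fixed orientation, define
$$\phi_e(x)=\min\{\mathrm{dist}_{G-e}(u,x),\,\Gamma-1\}-h .$$
Then $\phi_e(u)=-h$ and $\phi_e(v)=h$. Along every other edge, $\phi_e$ changes by at most $1$. Since $\Gamma$ is even, $1/2\le|\phi_e(x)|\le h$ for all $x$.

*The data set.* For each $\alpha=(i,e)\in[r]\times E(G)$, draw independent uniform values $Z_\alpha\in\{0,\dots,L-1\}$ and $B_\alpha\in\{0,1\}$. Put
$$\theta_\alpha=-1+\frac{2(Z_\alpha+B_\alpha)}L,\qquad\tilde\theta_\alpha=-1+\frac{2Z_\alpha+1}L .$$
Both lie in $[-1,1]$, and they differ by $1/L$.

We use one coordinate for each edge and one extra coordinate. For $i\in[r]$ and a vertex $x$, the point $p_{i,x}$ has value $\theta_{i,e}\phi_e(x)$ in coordinate $e$ and value $i\Gamma$ in the extra coordinate. Any remaining points are placed at the origin.

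*The queries.* For $\alpha=(i,e)$ with $e=uv$, the query $q_\alpha$ has

- value $\Gamma/2$ in coordinate $e$,
- value $\tilde\theta_{i,e'}\,(\phi_{e'}(u)+\phi_{e'}(v))/2$ in each edge coordinate $e'\ne e$, and
- value $i\Gamma$ in the extra coordinate.

It depends only on the variables $Z_{\alpha'}$ with $\alpha'\ne\alpha$. Outside coordinate $e$, it is within $1/2+h/L\le(1+\epsilon)/2$ of both $p_{i,u}$ and $p_{i,v}$.

Suppose $\theta_\alpha=1$. Then $p_{i,v}$ is within $(1+\epsilon)/2$ of $q_\alpha$. Every point $p_{i,x}$ with $\phi_e(x)<0$ is at distance at least $(\Gamma+1)/2$, and so is every point outside copy $i$. Since $c(1+\epsilon)<\Gamma+1$, every valid answer is a point $p_{i,x}$ with $\phi_e(x)>0$. In the same way, if $\theta_\alpha=-1$, every valid answer has $\phi_e(x)<0$.

*The information bound.* Let $D$ be the stored string, of $b$ bits, and let $\varrho$ be all random bits of the data structure. The bits $B_\alpha$ are independent given $(Z,\varrho)$, so
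$$\sum_\alpha I(D;B_\alpha\mid Z,\varrho)\le b .$$
Fix an $\alpha$ whose term is at most $b/(rm)$. Let $Y$ consist of $\varrho$ and all $Z_{\alpha'}$ with $\alpha'\ne\alpha$. Let $P^Y_a$ be the law of $D$ given $Y$ when $\theta_\alpha=-1+2a/L$.

Given $Y$ and $Z_\alpha=a$, the bit $B_\alpha$ chooses between $P_a^Y$ and $P_{a+1}^Y$. Each of these is at total variation distance $\frac12\mathrm{TV}(P_a^Y,P_{a+1}^Y)$ from their average. Pinsker's inequality therefore gives
$$\mathbb E_Y\ \frac1L\sum_{a=0}^{L-1}\frac12\,\mathrm{TV}(P^Y_a,P^Y_{a+1})^2\le\frac b{rm}.$$
By the triangle and Cauchy–Schwarz inequalities,
$$\mathbb E_Y\,\mathrm{TV}(P^Y_0,P^Y_L)\le L\sqrt{2b/(rm)}.$$

The answer to $q_\alpha$ is a function of $D$ and $Y$, and the valid answers for $a=0$ and $a=L$ are disjoint. So the left side is at least $1/3$. Hence $b\ge rm/(18L^2)$. ∎

*Proof of Theorem C.1.* For the second claim, apply Lemma C.2 to a balanced complete bipartite graph on $n$ vertices, with $\Gamma=4$ and $r=1$.

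For the first claim, let $\Gamma$ be the least even integer that is at least $2c+2$, and take $\epsilon=1/2$. Let $n_0=\min\{n,\lfloor\sqrt d\rfloor\}$ and $r=\lfloor n/n_0\rfloor$. We recall the standard construction of a graph with girth at least $\Gamma$ and $m\ge n_0^{1+1/\Gamma}/8$ edges.

Let $F=\lfloor n_0^{1/\Gamma}\rfloor$. If $F=1$, a path suffices. Otherwise take an edge-maximal graph with maximum degree at most $F$ and girth at least $\Gamma$. Any two vertices of degree less than $F$ are within distance $\Gamma-2$ of each other. So there are at most $F^{\Gamma-1}\le n_0/2$ such vertices, and $m\ge n_0F/4$.

We have $m+1\le n_0^2\le d$, so Lemma C.2 gives $\Omega(c^{-2}n\,n_0^{1/\Gamma})$ bits. Finally, $n_0\ge\frac12\sqrt{\min(n,d)}$ and $\Gamma\le2c+4$. ∎

The Erdős girth conjecture asserts that there are graphs with girth $2k+2$ and $\Omega(n^{1+1/k})$ edges. If it holds, Lemma C.2 shows that every constant approximation below $2k+3$ needs $\Omega(n^{1+1/k})$ bits.

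### C.2 Lower Bound for $(1+\epsilon)$-Approximation beyond $\ell_p$

**Theorem C.3.** Fix a symmetric norm on finitely supported sequences that is not a multiple of $\ell_p$ for any $1\le p<\infty$. There is an $\epsilon_0>0$ such that, for all large $d$, some two points in $\mathbb R^d$ have the following property. Every $(1+\epsilon_0)$-approximate data structure for them with success probability $2/3$, of any size, reads $\Omega(d)$ coordinates of some query in expectation. The constants depend on the norm.

*Proof.* Suppose two queries vanish outside a set $J$ of coordinates and have no valid answer in common. With the same random bits, the runs on these two queries coincide unless the run on the zero query reads a coordinate in $J$. So the latter happens with probability at least $1/3$. It therefore suffices to find $\Omega(d)$ disjoint sets $J$ of this kind.

Write $x\oplus z$ for the concatenation of $x$ and $z$.

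*Case 1: there are $x,y,z$ with $\|x\|<\|y\|$ and $\|x\oplus z\|>\|y\oplus z\|$.* Take the data set $\{x,y\}$, and split the unused coordinates into $\Omega(d)$ blocks of the length of $z$. For small $\epsilon_0$, the only valid answer to the zero query is $x$. The only valid answer to a copy of $z$ placed in any block is $y$. So each block is a suitable set $J$.

*Case 2: there are no such vectors.* By continuity, $\|x\|=\|y\|$ then implies $\|x\oplus z\|=\|y\oplus z\|$. We follow Bohnenblust's argument [8]. Normalize so that unit coordinate vectors have norm $1$. Then any block of a vector can be replaced by a single coordinate equal to the norm of the block.

Let $\psi(m)$ be the norm of the all-ones vector of length $m$. The function $\psi$ is nondecreasing, $\psi(m)\le m$, and $\psi(mm')=\psi(m)\psi(m')$. Hence $\psi(m)=m^a$ for some $a\in[0,1]$.

If $a>0$, then $\|(m_1^a,\dots,m_l^a)\|=(m_1+\dots+m_l)^a$ for all positive integers $m_i$. Multiples of these vectors are dense in the nonnegative orthant. So the norm is $\ell_{1/a}$, which we excluded.

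Thus $a=0$, and by monotonicity the norm is $\ell_\infty$. This case is due to White and Zhang [16], and we include the short argument. Take the data set $\{\mathbf 1,-\mathbf 1\}$. For every $j$ and every approximation below $3$, the queries $2e_j$ and $-2e_j$ have no valid answer in common. So each $J=\{j\}$ is suitable. ∎

Conversely, for $\ell_p$ with $p<\infty$, every approximation $1+\epsilon$ can be achieved by reading a number of coordinates independent of $d$ [11]. So Theorem C.3 characterizes these norms among all symmetric norms.
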